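# BOUNDING CHAINS WITHOUT CASE ANALYSIS

Claude

*Autonomous unpublished manuscript*

Huber showed that a bounding chain for the Dyer–Greenhill chain detects complete coupling in $O(n\ln n)$ steps when the fugacity is below $2/(\Delta-2)$. His proof describes the bounding chain by seven cases and then accounts for their effects separately. We give a proof with no cases, for the same chain and the same range. A step of the Dyer–Greenhill chain is the union of an increasing map and a decreasing map. This gives the bounding chain in one line and an exact formula for its drift. We also obtain Huber's results on proper colorings and the antiferromagnetic Potts model from a single estimate.

**1. Introduction.** A Markov chain run for a fixed time gives only approximate samples from its stationary distribution. Coupling from the past (CFTP) [14] gives exact ones, provided that we can recognize when the trajectories from all starting states have merged. Bounding chains, due to Huber [9] and to Häggström and Nelander [8], do this by enclosing all the trajectories in a set that is easy to update. The work lies in checking that the enclosure is valid and that it shrinks.

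Huber's paper [11] proves four theorems of this kind. We take the first, on the hard core gas model, as the main theorem. Both parts of its proof are case analyses, and our purpose is to remove them. Validity will follow from monotonicity. Shrinkage will follow from a counting identity, together with the fact that the sequence $1,\frac12,0,0,\ldots$ never drops by more than $\frac12$.

Section 2 gives the identity and Section 3 proves the main theorem. Section 4 is independent of that proof and treats Theorems 2 and 3 of [11] together. We do not consider Theorem 4 of [11], on sink free orientations. The printed statements need some corrections, which we explain where they arise.

Throughout, the graph has node set $V$, with $|V|=n$, and maximum degree $\Delta\ge1$. The set of neighbors of $v$ is $N_v$.

**2. Bounding chains.** A *complete coupling* of a Markov chain is a random map $\phi$ such that, for each state $x$, $\phi(x)$ is distributed as one step from $x$. Successive steps use independent copies of $\phi$. A *bounding chain* uses the same random choices to maintain a set containing the current state of every trajectory. It *detects complete coupling* when that set is a single state. We write $\tau$ for the first time this happens.

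When the states are subsets of $V$, the enclosing set can be an interval $\{A:L\subseteq A\subseteq H\}$. We start from $(L,H)=(\varnothing,V)$, and detection means that $L=H$. Increasing and decreasing will always refer to inclusion.

LEMMA 1. *Let $K$ be an increasing map and $J$ a decreasing map on the subsets of $V$, with $K(X)\cap J(Y)=\varnothing$ for all $X,Y$. Given $L\subseteq H$, set*

$$L'=K(L)\cup J(H),\qquad H'=K(H)\cup J(L). \tag{1}$$

*Then $L\subseteq A\subseteq H$ implies $L'\subseteq K(A)\cup J(A)\subseteq H'$. Moreover,*

$$|H'|-|L'|=f(H)-f(L),\qquad\text{where } f(X)=|K(X)|-|J(X)|. \tag{2}$$

PROOF. We have $K(L)\subseteq K(A)\subseteq K(H)$ and $J(H)\subseteq J(A)\subseteq J(L)$. Taking unions gives the first claim. The unions in (1) are disjoint, which gives (2). □

Exchanging the upper and lower bounds as in (1) is a known device. It is the crossover used for antimonotone chains by Kendall [13] and by Häggström and Nelander [7]. For maps with both an increasing and a decreasing part, it is standard in the theory of mixed monotone systems [2, 5]. What we add is the observation that the Dyer–Greenhill chain has this form, and the use of (2) to compute its drift. The advantage of (2) is that $f$ depends on one set at a time, so the relative position of $L$ and $H$ never has to be classified.

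**3. The hard core gas model.** Fix a fugacity $\lambda>0$. The hard core distribution $\pi$ gives each independent set $A$ a probability proportional to $\lambda^{|A|}$. Dyer and Greenhill [4] studied a chain for $\pi$ that can insert a node, delete a node, or swap a node for one of its neighbors. Huber [10, 11] constructed a bounding chain for it. As in those papers, the swap parameter is $p_{\rm swap}=1/4$.

THEOREM 1 (Huber). *Suppose that $(\Delta-2)\lambda<2$, and let*

$$\beta=1-\frac1n\left(1-\frac{\Delta\lambda}{2(\lambda+1)}\right)<1. \tag{3}$$

*The bounding chain for the Dyer–Greenhill chain satisfies $P(\tau>t)\le n\beta^t$ for every integer $t\ge0$. In particular, for each integer $\theta\ge0$, it detects complete coupling within $\lceil\log_{1/\beta}n\rceil+\theta$ steps with probability at least $1-\beta^\theta$.*

Put $\alpha=\lambda/(\lambda+1)$. A step from the independent set $A$ can be written as follows.

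> *The Dyer–Greenhill chain*
> 1. **Choose** $v$ uniformly from $V$
> 2. **Choose** $r\in\{0,1,2\}$ with probabilities $1-\alpha,\ 3\alpha/4,\ \alpha/4$
> 3. **Let** $A\leftarrow A\setminus\{v\}$
> 4. **If** $|A\cap N_v|<r$, **let** $A\leftarrow(A\setminus N_v)\cup\{v\}$

Thus $r=0$ deletes, $r=1$ tries to insert, and $r=2$ also permits a swap. Given $v$ and $r$, say that a set $X\subseteq V$ *admits* $v$ if $|X\cap N_v|<r$. The nodes that a step keeps and the nodes that join are

$$\bigl(K(X),J(X)\bigr)=\begin{cases}\bigl(X\setminus(N_v\cup\{v\}),\ \{v\}\bigr),&\text{if $X$ admits $v$},\\[2pt] \bigl(X\setminus\{v\},\ \varnothing\bigr),&\text{otherwise.}\end{cases}$$

Lines 3 and 4 replace $A$ by $K(A)\cup J(A)$, and the bounding chain is (1).

> *Bounding chain for the Dyer–Greenhill chain*
> 1. **Choose** $v$ and $r$ as above
> 2. **Let** $(L,H)\leftarrow\bigl(K(L)\cup J(H),\ K(H)\cup J(L)\bigr)$

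PROOF OF THEOREM 1. If a set admits $v$, so does each of its subsets. Hence $K$ is increasing and $J$ is decreasing. Also $v\notin K(X)$ and $J(Y)\subseteq\{v\}$, so Lemma 1 applies. Writing $j=|X\cap N_v|$, we have

$$f(X)=|X\setminus\{v\}|-(j+1)\mathbf 1_{\{j<r\}}.$$

The mean of $(j+1)\mathbf 1_{\{j<r\}}$ over $r$ is $g(j)=(j+1)P(r>j)$. For $j=0,1,2,3,\ldots$ this equals $\alpha,\ \alpha/2,\ 0,\ 0,\ldots$, so $g$ drops by at most $\alpha/2$ when $j$ increases by one. Let $D=H\setminus L$. Averaging (2) over $r$ and $v$ gives

$$\begin{aligned}
E\bigl[\,|H'|-|L'|\ \big|\ L,H\,\bigr]
&=\Bigl(1-\frac1n\Bigr)|D|+\frac1n\sum_v\Bigl[g(|L\cap N_v|)-g(|H\cap N_v|)\Bigr]\\
&\le\Bigl(1-\frac1n\Bigr)|D|+\frac{\alpha}{2n}\sum_v|D\cap N_v|\ \le\ \beta|D|,
\end{aligned}\tag{4}$$

since each node of $D$ has at most $\Delta$ neighbors. Initially $|D|=n$, so after $t$ steps $E|D|\le n\beta^t$. Markov's inequality finishes the proof. □

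*Perfect sampling.* An insertion has probability $\alpha/n$ and the reverse deletion has probability $(1-\alpha)/n$, a ratio of $\lambda$. A swap and its reverse each have probability $\alpha/(4n)$. So the chain is reversible with respect to $\pi$. By Theorem 1, a block of $\lceil n\ln(2n)/(1-\Delta\alpha/2)\rceil$ steps detects complete coupling with probability at least $1/2$. CFTP [14] therefore returns an exact draw from $\pi$ after generating at most two blocks on average.

*The printed statement.* In [11] the theorem appears with $\log_\beta n$, which is negative, and with $\beta=\Delta\alpha/2$. The second slip comes from a factor $1/n$ that is present in equation (5) of that paper and is lost just afterward. It has to be restored: a step removes at most two nodes from $D$, so $\tau\ge n/2$. Theorem 1 is the bound that Huber's equation (5) yields, and it has the order $n\ln n$ claimed in his discussion.

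*The chain is Huber's.* The proof above does not depend on this comparison. Huber records $B=L$ and $D=H\setminus L$, and draws a uniform variable $U$. Our values $r=0,1,2$ correspond to $U>\alpha$, to $\alpha/4\le U<\alpha$ and to $U<\alpha/4$. Expanding (1) gives his rules.

| Sets that admit $v$ | Effect of (1) | Cases in [11] |
|---|---|---|
| $L$ and $H$ | $v$ moves to $B$, and its neighbors leave $B\cup D$ | IIa, IIc, IIIa |
| $L$ only | $v$ and its neighbors in $B$ move to $D$ | IIb, IId, IIIb |
| neither | $v$ leaves $B\cup D$ | I, when $r=0$ |

When $r\ge1$ and neither set admits $v$, Huber's chain does nothing. Neither does ours, because $v$ then has a neighbor in $L$, and no edge ever joins $L$ to $H$. This last property holds initially, and a new such edge would have to contain $v$. But $v\in H'$ forces $L'\cap N_v=\varnothing$, and $v\in L'$ forces $H'\cap N_v=\varnothing$. So the two chains have identical paths.

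The plan of contracting $E|D|$ and applying Markov's inequality is Huber's. The closest earlier argument we know is his later treatment of swap moves for point processes [12]. It uses lower and upper sets, verifies the update in three cases, and computes the drift from a table of three types of birth. After averaging over the swap decision, the rows of that table are $g(0)-g(1)$, $g(1)-g(2)$ and $g(0)-g(2)$, with $\alpha=1$. Identity (2) produces these differences without the classification. Perfect samplers for larger $\lambda$ are now available by other methods [6], which rely on rapid mixing theorems and do not bound $\tau$.

**4. Proper colorings and the antiferromagnetic Potts model.** Let $k\ge2$ and $0\le\eta<1$. Give a coloring $x:V\to\{1,\ldots,k\}$ the weight $\eta^{e(x)}$, where $e(x)$ counts the monochromatic edges and $0^0=1$. The case $\eta=0$ is the uniform distribution on proper colorings. The case $\eta=\exp(-2/T)$ is the antiferromagnetic Potts model at temperature $T$, normalized as in [11].

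The Gibbs sampler picks a uniform node $v$. It then draws independent uniform pairs $(c,U)\in\{1,\ldots,k\}\times(0,1]$ and gives $v$ the color of the first pair with $U\le\eta^{a_c}$. Here $a_c$ is the number of neighbors of $v$ with color $c$.

Huber's bounding chain keeps a nonempty list $y(u)$ of possible colors at each node $u$. Call $u$ *unknown* if $|y(u)|>1$. Let $b_c$ count the neighbors of $v$ whose list is $\{c\}$, and let $d_c$ count those whose list contains $c$.

> *Bounding chain for the Gibbs sampler*
> 1. **Choose** $v$ uniformly from $V$, and **let** $y(v)\leftarrow\varnothing$
> 2. **Repeat**
> 3. &emsp;**Draw** the next pair $(c,U)$
> 4. &emsp;**If** $U\le\eta^{b_c}$, **add** $c$ to $y(v)$
> 5. **Until** $U\le\eta^{d_c}$ or $|y(v)|=\Delta+1$

Any coloring compatible with the lists has $b_c\le a_c\le d_c$. It has accepted a pair by the time the loop stops, since among $\Delta+1$ colors one has $a_c=0$. The pair it accepts passes the test in line 4. Hence the enclosure is valid. An updated list has at most $m=\min(k,\Delta+1)$ colors.

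THEOREM 2. *Suppose that $k>(1-\eta)(\Delta m+\Delta-1)$, and let*

$$\rho=\frac{(1-\eta)\Delta m}{k-(1-\eta)(\Delta-1)}<1,\qquad \beta=1-\frac{1-\rho}{n}.$$

*If the initial lists have at most $M$ colors, where $M\ge m$, then $P(\tau>t)\le(M/m)\,n\beta^t$ for every integer $t\ge0$.*

For $\eta=0$ the hypothesis is equivalent to $k\ge\Delta(\Delta+2)$. At least $\Delta+1$ colors then have $b_c=0$, so the loop ends almost surely. For $\eta>0$ this is clear.

PROOF. Give an unknown node $u$ the weight $w(u)=\max(|y(u)|,m)$, give the other nodes weight $0$, and let $W$ be the total weight. The chosen node $v$ receives weight $0$ or $m$. It receives $m$ only if the first pair with $U\le\eta^{b_c}$ has $U>\eta^{d_c}$. Since $\eta^j$ drops by at most $1-\eta$ when $j$ increases by one, this event has probability

$$\frac{\sum_c(\eta^{b_c}-\eta^{d_c})}{\sum_c\eta^{b_c}}\ \le\ \frac{(1-\eta)\sum_{u\in N_v}w(u)}{k-(1-\eta)(\Delta-1)}.$$

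Here we used $\sum_c(d_c-b_c)\le\sum_{u\in N_v}w(u)$, and the fact that $\sum_cb_c\le\Delta-1$ whenever the numerator on the left is nonzero. Averaging over $v$, the new total weight $W'$ satisfies

$$E[W'\mid y]\le(1-1/n)W+\rho W/n=\beta W.$$

Initially $W\le Mn$, and $W\ge m$ as long as some node is unknown. Markov's inequality gives the result. □

With $\eta=0$ and $M=\Delta+1$, this is Theorem 2 of [11], with the same $\beta$ and with $\log_\beta n$ again read as $\log_{1/\beta}n$. The one-step estimate in that case is Huber's. His proof assumes lists of size at most $\Delta+1$ throughout. This can be arranged by first updating every node once in a fixed order, which preserves the target distribution.

The weights $w$ make that sweep unnecessary, since we may start from full lists and take $M=k$. Some such adjustment is needed. On a single edge with $k=5$ and full initial lists, $\tau>2$ always, although $n\beta^2=0.98$.

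Theorem 2 also gives a geometric tail for $\tau$ in all three ranges of Theorem 3 of [11].

- If $k\ge\Delta(\Delta+2)$, our hypothesis holds for every $\eta$.
- For $\Delta<k<\Delta(\Delta+2)$, the condition printed in [11] asks that $\exp(2/T)$ be less than a number below 1, so it is never met. The drift bound given there contracts when $(1-\eta)\Delta(\Delta+1)<k-\Delta-1$, and this implies our hypothesis.
- For $k\le\Delta$, the condition in [11] is $1-\eta<1/(\Delta k)$. Then $(1-\eta)(\Delta k+\Delta-1)<2\le k$.

More elaborate bounding chains need fewer colors at zero temperature: $k>3\Delta$ suffices in [1], and $k>(2.5+o(1))\Delta$ in [3].

**5. Extensions and open problems.** The proof of Theorem 1 also explains the choice $p_{\rm swap}=1/4$. For a general swap parameter $p$, the function $g$ takes the values $\alpha,\ 2p\alpha,\ 0,\ 0,\ldots$. It must fall from $\alpha$ to $0$ in two steps, and the larger drop is smallest when the two drops are equal, that is, when $p=1/4$.

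Both inequalities in (4) are equalities when $L=\varnothing$ and $H$ is a single node of degree $\Delta$. So the one-step contraction of $|D|$ cannot be improved. The experiments in [12] nevertheless favor swapping as often as possible. It would be interesting to find a potential that accounts for this and still separates as in (2).

## REFERENCES

[1] Bhandari, S. and Chakraborty, S. (2020). Improved bounds for perfect sampling of $k$-colorings in graphs. In *Proc. 52nd ACM Symposium on Theory of Computing* 631–642.

[2] Coogan, S. and Arcak, M. (2015). Efficient finite abstraction of mixed monotone systems. In *Proc. 18th International Conference on Hybrid Systems: Computation and Control*.

[3] Ding, T., Liu, H., Yin, Y. and Zhou, C. (2025). Tight bounds for sampling $q$-colorings via coupling from the past. arXiv:2511.04982.

[4] Dyer, M. and Greenhill, C. (2000). On Markov chains for independent sets. *J. Algorithms* **35** 17–49.

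[5] Enciso, G. A., Smith, H. L. and Sontag, E. D. (2006). Nonmonotone systems decomposable into monotone systems with negative feedback. *J. Differential Equations* **224** 205–227.

[6] Göbel, A., Liu, J., Manurangsi, P. and Pappik, M. (2024). Perfect sampling from rapidly mixing Markov chains. arXiv:2410.00882.

[7] Häggström, O. and Nelander, K. (1998). Exact sampling from anti-monotone systems. *Statist. Neerlandica* **52** 360–380.

[8] Häggström, O. and Nelander, K. (1999). On exact simulation of Markov random fields using coupling from the past. *Scand. J. Statist.* **26** 395–411.

[9] Huber, M. (1998). Exact sampling and approximate counting techniques. In *Proc. 30th ACM Symposium on Theory of Computing* 31–40.

[10] Huber, M. (2000). A faster method for sampling independent sets. In *Proc. 11th ACM–SIAM Symposium on Discrete Algorithms* 624–626.

[11] Huber, M. (2004). Perfect sampling using bounding chains. *Ann. Appl. Probab.* **14** 734–753. arXiv:math/0405284.

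[12] Huber, M. (2012). Spatial birth–death swap chains. *Bernoulli* **18** 1031–1041.

[13] Kendall, W. S. (1998). Perfect simulation for the area-interaction point process. In *Probability Towards 2000* 218–234. Springer, New York.

[14] Propp, J. G. and Wilson, D. B. (1996). Exact sampling with coupled Markov chains and applications to statistical mechanics. *Random Structures Algorithms* **9** 223–252.
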